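\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ml}{M_{\rm lim}}

\title{Lovelock black holes with positive heat capacity are unstable in every scalar harmonic $\ell\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar-type gravitational perturbations, at finite harmonic number $\ell\ge2$, of static, spherical, asymptotically flat vacuum Lovelock black holes. The dimension $D\ge5$ and the couplings are arbitrary, and the exterior is assumed regular and ghost-free. We prove that a black hole with positive heat capacity has an exponentially growing mode in \emph{every} such harmonic, including the quadrupole. Previously this was known only for sufficiently large $\ell$. We also prove that the Takahashi--Soda criterion for scalar instability is necessary as well as sufficient, which completes the mode-stability classification of these solutions, and that instability of one harmonic implies instability of all higher ones. In five-dimensional Einstein--Gauss--Bonnet gravity, with coupling $\alpha>0$ and limiting mass $\Ml=3\pi\alpha/(4G_5)$, all these harmonics are unstable for $M\le3.5\,\Ml$. The quadrupole growth rate exceeds $1/(6\sqrt\alpha)$ for $M\le2\Ml$ and tends to $\sqrt{2/\alpha}$ at the zero-temperature endpoint. A string-scale cutoff on angular wavelengths therefore cannot protect the cold remnant proposed in the Dark Dimension scenario.
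\end{abstract}

\section{Introduction}
\label{sec:intro}

The final stage of black-hole evaporation depends on how General Relativity is modified at high curvature. Lovelock gravity~\cite{Lovelock}, whose quadratic member is Einstein--Gauss--Bonnet (EGB) gravity, is a useful model of such modifications, because its field equations are of second order and its static black holes are known exactly~\cite{BD,Wheeler}. Some of these black holes have positive heat capacity and cool as they radiate~\cite{MS}, which suggests that evaporation may leave a cold remnant.

Leontaris and Prampromis~\cite{LP} recently examined this possibility in the Dark Dimension scenario~\cite{MVV}. They showed that asymptotically flat EGB black holes with $\alpha>0$ have a positive-heat-capacity branch only in $D=5$. They also observed that this branch lies inside the mass range in which Beroiz, Dotti and Gleiser (BDG)~\cite{BDG} had proved a scalar-type instability. The BDG proof requires a sufficiently large harmonic number $\ell$, whereas a string-scale cutoff retains only $\ell\le\ell_{\max}\lesssim7$. It was argued in~\cite{LP} that the first unstable harmonic $\ell_{\min}$ lies above $\ell_{\max}$, so that no instability is present among the retained modes, although the survival of the remnant was left undecided.

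The general results available for Lovelock black holes also concern large $\ell$. Takahashi and Soda~\cite{TSmaster,TS} reduced the perturbation equations to a single background function $\cT(r)$ and proved that high scalar harmonics are unstable if $2\cT'^2-\cT\cT''$ is negative somewhere. They pointed out that their argument does not give the converse, and they asked whether the instability is related to thermodynamics. The large-$\ell$ instability was later identified with a loss of hyperbolicity~\cite{RTW} and mapped in coupling space, with the possibility of further instabilities at $\ell=2$ left open~\cite{KZ17}. The work closest to ours is that of Gannouji, Riffo Vald\'es, Rozas-Rojas and Tapia P\'erez~\cite{GRRT}. They proved that positive heat capacity, or a turning point of the temperature, forces a loss of hyperbolicity outside any regular ghost-free Lovelock black hole. This is a short-wavelength statement and does not decide the fate of any given harmonic. At finite $\ell$, the scalar sector has been studied numerically~\cite{GD,BDG,KZ08,CWZ}; in particular, BDG found a growing quadrupole mode at $M\simeq1.13\,\Ml$. Scalar stability has also been proved for one family of charged anti-de Sitter solutions~\cite{Alipour}.

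In this paper we obtain three results at finite $\ell$, valid for every regular, ghost-free, asymptotically flat, static spherical Lovelock black hole:
\begin{enumerate}
\item If $dT_H/dM\ge0$, every scalar harmonic $\ell\ge2$ has a growing mode.
\item No scalar harmonic has a growing mode if and only if $2\cT'^2-\cT\cT''\ge0$ throughout the exterior.
\item If the scalar harmonic $\ell$ has a growing mode, so does every higher one.
\end{enumerate}
The first follows from a trial function whose energy can be integrated exactly. The other two follow from an explicit S-deformation, in the sense of Ishibashi and Kodama~\cite{IK}, which isolates the dependence on $\ell$. For five-dimensional EGB gravity we add mass bounds for each harmonic and bounds on the growth rate.

The paper is arranged as follows. Section~\ref{sec:lovelock} describes the background, its heat capacity and its perturbations. Section~\ref{sec:general} proves the three general results. Section~\ref{sec:EGB} treats EGB gravity, and Section~\ref{sec:cutoff} compares the unstable harmonics with the string cutoff. Section~\ref{sec:conclusions} contains our conclusions. Two computations are given in the Appendix.

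\section{Lovelock gravity in $D$ dimensions}
\label{sec:lovelock}

Let $n=D-2\ge3$. With vanishing cosmological constant, the static spherical vacuum solutions are~\cite{BD,Wheeler}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad f=1-r^2\psi(r),
\end{equation}
where
\begin{equation}
W(\psi)\equiv\psi+\sum_{k=2}^{\lfloor(D-1)/2\rfloor}\beta_k\psi^k=\frac{\mu}{r^{n+1}},
\qquad \mu=\frac{16\pi G_DM}{n\,\Omega_n}>0 .
\label{W}
\end{equation}
The rescaled couplings $\beta_k$ may have either sign. EGB gravity, with Lagrangian $R+\alpha\mathcal L_{\rm GB}$, has $\beta_2=(D-3)(D-4)\alpha$ and no higher terms.

We call the black hole \emph{regular} if $\psi$ is smooth on $[r_h,\infty)$ and tends to zero at infinity, with $f(r_h)=0$ and $f>0$ for $r>r_h$. Primes denote $d/dr$, and a subscript $h$ denotes a value at $r_h$. Since $W_\psi\psi'=-(n+1)\mu/r^{n+2}$, the derivative $W_\psi$ cannot vanish in the exterior. Hence $W_\psi>0$, $\psi'<0$ and $f<1$ there. Following~\cite{TS}, we define
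\begin{equation}
\cT(r)=r^{n-1}W_\psi>0,
\end{equation}
and call the black hole \emph{ghost-free} if $\cT'>0$ on $[r_h,\infty)$. If this condition fails, the kinetic term of tensor gravitons vanishes or has the wrong sign somewhere~\cite{TS}. We assume regularity and ghost freedom throughout.

It is convenient to replace $\cT$ by
\begin{equation}
\eta\equiv\frac{(n+1)\mu}{2\cT}=-\frac{r^3\psi'}{2}=1-f+\frac{rf'}{2},\qquad \eps\equiv-\eta'>0 .
\label{eta}
\end{equation}
At large $r$ we have $\eta\propto r^{1-n}$ and $\eps\propto r^{-n}$. Differentiating (\ref{eta}) gives
\begin{equation}
rf''=f'-2\eps,\qquad
\eta''=\frac{(n+1)\mu}{2\cT^3}\left(2\cT'^2-\cT\cT''\right).
\label{fpp}
\end{equation}
By the first relation, $f'/r$ is strictly decreasing. It vanishes at infinity, so $f'>0$ on $[r_h,\infty)$. In particular, the horizon is nondegenerate.

\subsection{The heat capacity}

The Hawking temperature $T_H=f'_h/(4\pi)$ and the mass parameter $\mu=r_h^{n+1}W(r_h^{-2})$ satisfy
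\begin{equation}
2\pi r_hT_H=\eta_h-1>0,\qquad \frac{d\mu}{dr_h}=\frac{2\cT_h}{r_h}(\eta_h-1)>0 .
\end{equation}
Thus $C=dM/dT_H$ has the sign of $dT_H/dr_h$, taken at fixed couplings.

To compute this derivative, write $\eta=r^2G(\psi)$ with $G=(n+1)W/(2W_\psi)$. On a fixed background, $r\eta'=2\eta(1-G_\psi)$. Along the family of horizons, where $\psi_h=r_h^{-2}$, we have instead $r_h\,d\eta_h/dr_h=2\eta_h-2G_\psi$. Eliminating $G_\psi$, we obtain
\begin{equation}
2\pi r_h^2\,\frac{dT_H}{dr_h}=\eta_h-1-\frac{r_h\eps_h}{\eta_h}.
\label{dT}
\end{equation}

\subsection{Scalar-type perturbations}

The dynamical scalar-type perturbations have $\ell\ge2$. They obey the master equation of~\cite{TSmaster} (Eqs.~(44)--(46) of~\cite{TS}),
\begin{equation}
\partial_t^2\Psi+\cH_\ell\Psi=0,\qquad \cH_\ell=-\frac{d^2}{dr_*^2}+V_\ell,\qquad dr_*=\frac{dr}{f},
\end{equation}
where, with $\gamma=\ell(\ell+n-1)$,
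\begin{equation}
V_\ell=\frac{2\gamma f\,(rN\cT)'}{n\,r^2N\cT}+N\cT\frac{d^2}{dr_*^2}\frac1{N\cT},
\qquad N=\frac{2\gamma-2nf+nrf'}{r\sqrt{\cT'}} .
\label{V}
\end{equation}
The potential is bounded and tends to zero as $r_*\to\pm\infty$. Therefore $\cH_\ell$ is self-adjoint in $L^2(dr_*)$, and any negative spectrum consists of eigenvalues. We call the harmonic $\ell$ \emph{stable} if $\cH_\ell\ge0$. Otherwise the lowest eigenvalue $-\Gamma_\ell^2$ gives a mode growing as $e^{\Gamma_\ell t}$.

We now introduce
\begin{equation}
\lambda=\frac\gamma n,\qquad m=\lambda-1=\frac{(\ell-1)(\ell+n)}{n}>0,
\end{equation}
\begin{equation}
Y=m+\eta=\lambda-f+\frac{rf'}2,\qquad w=\Big(\frac1Y\Big)'=\frac{\eps}{Y^2}>0 .
\label{Y}
\end{equation}
Then $N=2nY/(r\sqrt{\cT'})$, and $1/(N\cT)$ is a constant multiple of $r\sqrt w$. Setting $\Psi=r\sqrt w\,\chi$ removes the last term of (\ref{V}) from the energy, and we find
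\begin{align}
Q[\chi]&\equiv\langle\Psi,\cH_\ell\Psi\rangle=\int_{r_h}^\infty\left(wr^2f\chi'^2-\lambda rw'\chi^2\right)dr,
\label{Q}\\
\cN[\chi]&\equiv\langle\Psi,\Psi\rangle=\int_{r_h}^\infty\frac{wr^2}{f}\,\chi^2\,dr .
\end{align}

To prove instability it is enough to make the integral (\ref{Q}) negative for a Lipschitz function $\chi$ that vanishes at large $r$, even if $\chi_h\ne0$. Indeed, multiply $\chi$ by a cutoff that rises linearly in $r_*$ from $0$ at $r_*=-2L$ to $1$ at $r_*=-L$. The product has compact support in the exterior. Since $wr^2$ is bounded and $r-r_h$ is exponentially small in the cutoff region, the integral changes only by $O(1/L)$.

\section{Dynamical instability bounds in $D$ dimensions}
\label{sec:general}

\subsection{Positive heat capacity and the lowest harmonics}

Consider the trial function $\chi=A+B/r$ for $r_h\le r\le r_0\equiv-B/A$, continued by zero for $r>r_0$. It satisfies $r^2\chi'^2=B^2/r^2$ and $(r\chi^2)'=A^2-B^2/r^2$. Integrating the second term of (\ref{Q}) by parts gives
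\begin{equation}
Q=\lambda r_hw_h\chi_h^2+\int_{r_h}^{r_0}w\left[\lambda A^2-B^2\,\frac{\lambda-f}{r^2}\right]dr .
\end{equation}
Both terms of the integrand are total derivatives, whatever the couplings. For the first this is the definition of $w$. For the second, (\ref{fpp}) and (\ref{Y}) give
\begin{equation}
\left(\frac{f'}{2rY}\right)'=-\frac{\eps}{r^2Y}+\frac{\eps f'}{2rY^2}=-w\,\frac{\lambda-f}{r^2}.
\end{equation}
Consequently,
\begin{equation}
Q=\lambda r_hw_h\chi_h^2+\left[\frac{\lambda A^2}{Y}+\frac{B^2f'}{2rY}\right]_{r_h}^{r_0}.
\label{Qexact}
\end{equation}

We choose
\begin{equation}
A=-m(\eta_h-1),\qquad B=\lambda\eta_hr_h,\qquad
r_0=\frac{\lambda\eta_h}{m(\eta_h-1)}\,r_h>r_h .
\end{equation}
Then $\chi_h=Y_h$, and the first term of (\ref{Qexact}) equals $\lambda r_h\eps_h$. At $r_0$ the bracket equals $A^2(\lambda+rf'/2)/Y=A^2(1+f/Y)$. At the horizon, where $r_hf'_h/2=\eta_h-1$, it equals
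\begin{equation}
\lambda(\eta_h-1)\,\frac{m^2(\eta_h-1)+\lambda\eta_h^2}{m+\eta_h}
=\lambda(\eta_h-1)\left[\eta_h+m(\eta_h-1)\right]
=\lambda\eta_h(\eta_h-1)+\frac{\lambda}{m}A^2 .
\end{equation}
Collecting the three contributions and using (\ref{dT}), we arrive at the identity
\begin{equation}
Q=-2\pi\lambda\,\eta_hr_h^2\,\frac{dT_H}{dr_h}-A^2\left[\frac1m-\frac{f(r_0)}{Y(r_0)}\right].
\label{identity}
\end{equation}
The last bracket is strictly positive, because $f<1$ and $Y>m$. Hence $Q<0$ whenever $dT_H/dr_h\ge0$, for every $\ell\ge2$. This proves our first result:
\begin{equation}
\boxed{\ \frac{dT_H}{dM}\ge0\quad\Longrightarrow\quad\text{every scalar harmonic }\ell\ge2\text{ is unstable.}\ }
\label{R1}
\end{equation}

Equivalently, as long as even one scalar harmonic is stable, the temperature rises as the mass falls. No choice of Lovelock couplings allows an evaporating black hole of this type to reach a temperature maximum while remaining ghost-free and stable against quadrupole deformations.

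The hypotheses are also met outside EGB gravity. For example, take $D=7$ with $\beta_2>0$ and $0<3\beta_3\le\beta_2^2$. Then $\cT'=4r^3[1+\beta_2\psi+(\beta_2^2-3\beta_3)\psi^2]/W_\psi$ is positive, while $T_H\propto r_h$ as $r_h\to0$. Thus (\ref{R1}) applies to all sufficiently small black holes of these theories.

\subsection{A necessary and sufficient condition for stability}

We next use the S-deformation method~\cite{IK}. For any positive $C^1$ function $j$ on $(r_h,\infty)$, define $S$ by $rwfS=\lambda(rw-1/j)$. For compactly supported $\chi$, one integration by parts gives
\begin{equation}
Q[\chi]=\int\left[wf\left(r\chi'+S\chi\right)^2+\lambda\,\frac{R[j]}{j^2}\,\chi^2\right]dr,
\label{square}
\end{equation}
where
\begin{equation}
R[j]=j'+wj^2-\frac{\lambda}{wf}\Big(wj-\frac1r\Big)^2 .
\label{Rdef}
\end{equation}
The key step is the substitution
\begin{equation}
j=\frac{Y^2}{f'^2}\left(\tau+\theta_\ell\right),\qquad
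\theta_\ell=\frac{f'^2}{r\eps}+\frac{2ff'}{rY}>0 .
\label{subst}
\end{equation}
As we verify in Appendix~\ref{app:riccati}, it reduces $R$ to
\begin{equation}
R[j]=\frac{Y^2}{f'^2}\left(\tau'-a_\ell\,\tau^2+b\right),\qquad
a_\ell=\frac{(\lambda-f)\,\eps}{ff'^2}>0,\qquad b=\frac{f'^2\eta''}{r\eps^2}.
\label{riccati}
\end{equation}
Note that $b$ does not depend on $\ell$. By (\ref{square}), the harmonic $\ell$ is stable if there is a $C^1$ function $\tau$ on $(r_h,\infty)$ with
\begin{equation}
\tau'\ge a_\ell\,\tau^2-b,\qquad \tau>-\theta_\ell .
\label{crit}
\end{equation}

This condition is also necessary. Suppose that $\cH_\ell\ge0$. By Jacobi's criterion~\cite{Hartman}, the static equation $(wr^2f\chi')'+\lambda rw'\chi=0$ is then disconjugate, and it has a positive solution on the open interval $(r_h,\infty)$. The function $K=rw+wr^2f\chi'/(\lambda\chi)$ is smooth there and obeys
\begin{equation}
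K'=w-\frac{\lambda}{f}\,\frac{(K-rw)^2}{r^2w}.
\label{K}
\end{equation}
Wherever $K\le0$ we have $(K-rw)^2\ge K^2+r^2w^2$, and $\lambda/f>1$ then gives $K'<-K^2/(r^2w)$. So if $K\le0$ at one point, $K$ is negative at all larger radii, where $(1/K)'>1/(r^2w)$. Since $r^2w$ is bounded, $1/K$ would reach zero at a finite radius, which is impossible. Thus $K>0$ everywhere. Equation (\ref{K}) states that $j=1/K$ solves $R[j]=0$, and the corresponding $\tau$ satisfies (\ref{crit}).

The criterion has a useful integral consequence. Multiply the first inequality in (\ref{crit}) by $\Xi^2$, where $\Xi$ has compact support, integrate by parts, and use $a_\ell\tau^2\Xi^2+2\tau\Xi\Xi'\ge-\Xi'^2/a_\ell$. Every stable harmonic therefore satisfies
\begin{equation}
\int\left(\frac{\Xi'^2}{a_\ell}+b\,\Xi^2\right)dr\ge0 .
\label{dual}
\end{equation}

If $\eta''\ge0$ throughout the exterior, then $\tau=0$ satisfies (\ref{crit}) for every $\ell$. If instead $\eta''<0$ on an interval, a function $\Xi$ supported there violates (\ref{dual}) for large $\ell$, which recovers the instability of~\cite{TS}. In view of (\ref{fpp}), this proves our second result:
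\begin{equation}
\boxed{\ \text{all scalar harmonics are stable}\iff 2\cT'^2-\cT\cT''\ge0\ \text{ for all } r>r_h .\ }
\label{R2}
\end{equation}

For $\cT'>0$, it is known that vector modes are stable, and that all tensor modes are stable precisely when $\cT''$ is nowhere negative~\cite{TS}. Hence a regular ghost-free black hole has no growing mode with $\ell\ge2$, in any sector, \emph{if and only if both $\cT$ and $1/\cT$ are convex outside the horizon}.

\subsection{Ordering of the harmonics}

At each radius, $a_\ell$ increases with $\ell$ and $\theta_\ell$ decreases. A function $\tau$ that satisfies (\ref{crit}) for one harmonic therefore satisfies it for all lower ones. Since (\ref{crit}) is equivalent to stability, we obtain our third result:
\begin{equation}
\boxed{\ \text{the set of unstable scalar harmonics is empty or of the form }\{\ell\ge\ell_{\min}\}.\ }
\label{R3}
\end{equation}
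This ordering was seen numerically in EGB gravity in~\cite{KZ08}. In this notation, (\ref{R1}) says that $\ell_{\min}=2$ whenever $C>0$.

\section{EGB gravity and the Dark Dimension scenario}
\label{sec:EGB}

We now take EGB gravity with $\alpha>0$. As in~\cite{LP}, the horizon is assumed to be much smaller than the compact dimensions, so that one and two dark dimensions are described by the asymptotically flat solutions in $D=5$ and $D=6$.

\subsection{Stability ranges in five, six and higher dimensions}

Define $Z=\frac12(n+1)(1-W_\psi^{-2})$. This function decreases outwards and lies between $0$ and $(n+1)/2$. Differentiating $\cT$ gives (compare Eqs.~(34) and (35) of~\cite{TS})
\begin{gather}
\frac{r\cT'}{\cT}=n-1-Z,\qquad \frac{r^2\cT''}{\cT}=(n-1)(n-2)-(n-4)Z-Z^2,\\
\frac{r^2\left(2\cT'^2-\cT\cT''\right)}{\cT^2}=3\Big(Z-\frac n2\Big)^2+\frac{n(n-4)}4 .
\label{EGBscalar}
\end{gather}
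All these black holes are ghost-free, and (\ref{R2}) yields the following classification.
\begin{itemize}
\item For $D\ge7$, (\ref{EGBscalar}) is positive and $r^2\cT''/\cT>(n-3)(n-5)/4\ge0$. Every black hole is mode stable.
\item For $D=6$, (\ref{EGBscalar}) is a square. The scalar sector is stable at every mass, so the tensor threshold of BDG is the only one.
\item For $D=5$, $r^2\cT''/\cT=(2-Z)(1+Z)>0$, and (\ref{EGBscalar}) equals $3(1-Z)(2-Z)$. The black hole is mode stable exactly when $Z_h\le1$, that is, when $M\ge(3+2\sqrt2)\Ml$.
\end{itemize}
These ranges were expected from the large-$\ell$ criterion and from numerical work~\cite{BDG,KZ08,TS,CWZ}. What (\ref{R2}) supplies is the proof that no scalar harmonic is unstable within them.

\subsection{Five dimensions: bounds for individual harmonics}

In $D=5$ we have $r_h^2=2\alpha(M/\Ml-1)$, and the heat capacity is positive for $\Ml<M<3\Ml$~\cite{LP}. We use units with $4\alpha=1$ and set
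\begin{equation}
q=\frac{\Ml}{M},\qquad p=1-f,\qquad c=\frac{r^2}{\cT}.
\end{equation}
Equation (\ref{W}) becomes $2r^2p+p^2=1/q$, so that $\cT=r^2+p=\sqrt{r^4+1/q}$ and
\begin{equation}
r^2=\frac{1-qp^2}{2qp},\qquad c=\frac{1-qp^2}{1+qp^2},\qquad \eta=\frac1{q\cT}=\frac{2p}{1+qp^2}.
\label{5Da}
\end{equation}
Using $r\cT'/\cT=2c^2$ and $rc'=2c(1-c^2)$, we find
\begin{equation}
rf'=2cp,\qquad r\eps=2\eta c^2,\qquad r\eta''=3\eps\,(2c^2-1),\qquad
\rho\equiv\frac{rw'}{w}=3-6c^2+\frac{4c^2\eta}{Y}.
\label{5Db}
\end{equation}
With $p$ as integration variable, the necessary condition (\ref{dual}) for stability becomes, after division by $q$,
\begin{equation}
\int_0^1\left[\frac{4p^3(1-p)}{m+p}\Big(\frac{d\Xi}{dp}\Big)^2+3p\left(2-c^{-2}\right)\Xi^2\right]dp\ge0 .
\label{dual5}
\end{equation}

We insert $\Xi=p^{\ell-1}$. This is allowed because a linear cutoff at $p=0$ and a logarithmic cutoff at $p=1$ change the integral by arbitrarily small amounts. The first term is smaller than $4(\ell-1)^2/[2\ell(2\ell+1)m]$. In the second, $c^{-2}$ is a convex function of $qp^2$, whose mean in the probability measure $2\ell p^{2\ell-1}dp$ is $\bar t=q\ell/(\ell+1)$. By Jensen's inequality, the integral in (\ref{dual5}) is smaller than
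\begin{equation}
\frac{3}{2\ell}\left[z_\ell^2-\Big(\frac{1+\bar t}{1-\bar t}\Big)^2\right],\qquad
z_\ell=\sqrt{2+\frac{4(\ell-1)}{(\ell+3)(2\ell+1)}} .
\end{equation}
The harmonic $\ell$ is therefore unstable whenever
\begin{equation}
\boxed{\ \Ml<M\le M_\ell\equiv\frac{\ell}{\ell+1}\,\frac{z_\ell+1}{z_\ell-1}\,\Ml .\ }
\label{Mell}
\end{equation}
Since $M_2\simeq3.505\,\Ml$, (\ref{R3}) shows that all harmonics are unstable for $M\le3.5\,\Ml$, a range that extends beyond the temperature maximum. At fixed $\ell$, (\ref{Mell}) is only a sufficient condition. As $\ell\to\infty$, however, $M_\ell$ tends to the exact threshold $(3+2\sqrt2)\Ml$.

\subsection{Five dimensions: growth rates}

From (\ref{5Db}) we have $\rho<3$. Moreover $r^2-f=\cT-1>0$. Hence $Q>-3\lambda\cN$, which means $\Gamma_\ell^2<3\lambda=\ell(\ell+2)$.

This bound is attained in the limit $M\to\Ml$. Take $\chi(r)=\chi_1(r/\delta)$, where $\chi_1$ is smooth and supported in $(1,2)$. As $q\to1$ at fixed $\delta$, the horizon radius tends to zero and the coefficients of $Q$ and $\cN$ converge uniformly on the support of $\chi$. Their limits satisfy $f=r^2+O(r^4)$ and $\rho=3+O(r^4)$, so $Q/\cN\to-3\lambda+O(\delta^2)$. Letting $\delta\to0$ and restoring units, we obtain
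\begin{equation}
\Gamma_\ell<\sqrt{\frac{\ell(\ell+2)}{4\alpha}},\qquad
\lim_{M\to\Ml}\Gamma_\ell=\sqrt{\frac{\ell(\ell+2)}{4\alpha}} .
\label{Glimit}
\end{equation}
Thus each growth rate approaches its supremum as the temperature goes to zero. A second trial function, constructed in Appendix~\ref{app:rate}, gives a uniform bound for the quadrupole:
\begin{equation}
\boxed{\ \Gamma_2>\frac{1}{6\sqrt\alpha}\qquad\text{for }\ \Ml<M\le2\Ml .\ }
\label{G2}
\end{equation}

\section{On the ultraviolet cutoff and the remnant}
\label{sec:cutoff}

In~\cite{LP}, a harmonic is retained if its angular wavelength on the horizon exceeds the string length $\ell_s=\sqrt{8\alpha}$. We use the exact wavelength $2\pi r_h/\sqrt{\ell(\ell+2)}$, which is more restrictive than the approximation $2\pi r_h/\ell$. The condition then reads
\begin{equation}
\frac{M}{\Ml}\ge1+\frac{\ell(\ell+2)}{\pi^2}.
\label{window}
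\end{equation}
Table~\ref{tab} compares it with (\ref{Mell}). For every mass between $1.82\,\Ml$ and $4.13\,\Ml$, at least one retained harmonic is unstable. The condition $\ell_{\min}>\ell_{\max}$ of~\cite{LP} therefore fails on this whole interval, which any heavier black hole must cross on its way to $\Ml$. Below about $1.81\,\Ml$, the cutoff retains no dynamical scalar harmonic at all.

\begin{table}[h]
\centering
\begin{tabular}{ccc}
\hline\hline
$\ell$ & retained for $M/\Ml\ge$ & unstable for $M/\Ml\le$\\
\hline
2 & 1.82 & 3.50\\
3 & 2.52 & 3.87\\
4 & 3.44 & 4.13\\
\hline\hline
\end{tabular}
\caption{Mass intervals in $D=5$ on which a harmonic is both retained, by (\ref{window}), and unstable, by (\ref{Mell}). The endpoints are rounded inwards.}
\label{tab}
\end{table}

We can also compare the growth with the evaporation. Unlike the preceding results, this comparison is an adiabatic estimate and depends on the emission model. Suppose the luminosity is at most $gT_{\max}^2$, where $T_{\max}=1/(8\pi\sqrt\alpha)$. Blackbody emission of about $100$ brane species from an area $4\pi r_h^2$ gives $g\lesssim3$. The black hole then spends a time of at least $\Ml/(6gT_{\max}^2)$ in the interval $11/6\le M/\Ml\le2$, where the quadrupole is retained and obeys (\ref{G2}). For the benchmark $\alpha=M_*^{-2}$, $\Ml=6\pi^2M_*$ of~\cite{LP}, the number of $e$-folds is
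\begin{equation}
\int\Gamma_2\,dt\gtrsim\frac{16\pi^2\sqrt\alpha\,\Ml}{9g}=\frac{32\pi^4}{3g}\simeq\frac{10^3}{g}.
\end{equation}
On this estimate, evaporation is far too slow to carry the black hole through the interval in a spherical state.

The background curvature at these masses is of order $1/\alpha$, so our results do not determine what happens in a full string theory. They show that discarding short angular wavelengths does not rescue the static EGB branch. By (\ref{R1}), adding higher Lovelock terms in higher dimensions does not produce a stable cooling branch either.

\section{Conclusions}
\label{sec:conclusions}

We have analysed the scalar-type modes of regular, ghost-free, asymptotically flat Lovelock black holes at finite harmonic number. The identity (\ref{identity}) expresses the energy of an explicit perturbation through $dT_H/dr_h$. It shows that positive heat capacity implies a growing mode for every $\ell\ge2$, in all dimensions and for all couplings. The reduction (\ref{riccati}) shows that the harmonics become unstable in order, and that mode stability is equivalent to the convexity of $\cT$ and $1/\cT$.

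In the five-dimensional Dark Dimension scenario, the quadrupole is unstable before the temperature reaches its maximum. For $M_*=10^{10}$~GeV, $\alpha=M_*^{-2}$ and $M\le2\Ml$, its $e$-folding time is shorter than $4\times10^{-34}$~s. A dark matter remnant, if one exists, must owe its stability to physics beyond the static Boulware--Deser solution.

Several questions remain. Our analysis is linear and does not identify the endpoint of the instability. Conversely, the absence of growing modes does not by itself establish decay or nonlinear stability. Finally, (\ref{R1}) cannot hold unchanged for charged or anti-de Sitter black holes, which can be stable with $C>0$ already in General Relativity. It would be interesting to find the counterpart of (\ref{identity}) in those cases.

\appendix
\section*{Appendix}

\section{Derivation of the identity (\ref{riccati})}
\label{app:riccati}

Write (\ref{subst}) as $j=j_0+\sigma\tau$, where
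\begin{equation}
rj_0=\frac1w+u,\qquad u=\frac{2Yf}{f'},\qquad \sigma=\frac{Y^2}{f'^2}.
\end{equation}
We expand (\ref{Rdef}) in powers of $\tau$, using $Y'=-\eps$ and $rf''=f'-2\eps$.

The term independent of $\tau$ is given by
\begin{equation}
r^2R[j_0]=r\Big(\frac1w\Big)'+ru'+u-\frac{\lambda-f}{f}\,wu^2 .
\end{equation}
Its ingredients are
\begin{equation}
\Big(\frac1w\Big)'=-2Y+\frac{Y^2\eta''}{\eps^2},\qquad
ru'+u=2rY-\frac{2r\eps f}{f'}+\frac{4\eps fY}{f'^2},\qquad
\frac{wu^2}{f}=\frac{4\eps f}{f'^2}.
\end{equation}
Therefore
\begin{equation}
r^2R[j_0]=\frac{rY^2\eta''}{\eps^2}+\frac{4\eps f}{f'^2}\left[Y-\frac{rf'}2-\lambda+f\right].
\end{equation}
The bracket vanishes by (\ref{Y}), which leaves $R[j_0]=\sigma b$.

The terms linear in $\tau$ are $\sigma\tau'$ and $\sigma\tau$ multiplied by
\begin{equation}
\frac{\sigma'}{\sigma}+\frac2r\left[1-\frac{\lambda-f}{f}\,wu\right]
=-\frac{2\eps}{Y}+\frac{4\eps}{rf'}-\frac{4\eps(\lambda-f)}{rYf'}
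=\frac{4\eps}{rYf'}\left[Y-\frac{rf'}2-\lambda+f\right]=0 .
\end{equation}
The quadratic term is $-(\lambda-f)w\sigma^2\tau^2/f=-\sigma a_\ell\tau^2$. Adding the three contributions gives (\ref{riccati}).

\section{Derivation of the growth-rate bound (\ref{G2})}
\label{app:rate}

We set $4\alpha=1$ and $\ell=2$, so that $\lambda=8/3$ and $m=5/3$, and we assume $1/2\le q<1$. We must find a function with $Q+\cN/9<0$. Using $f$ as radial coordinate, define
\begin{equation}
\xi(f)=\begin{cases}6f-\frac14,&0\le f\le f_1=\frac{35}{72},\\[4pt]
(f_2-f)^{-1},&f_1\le f<f_2=\frac{31}{36}.\end{cases}
\end{equation}
This function is continuous and increasing, with $\xi(f_1)=\lambda$. Let $\chi>0$ solve $rf\chi'=-\xi\chi$ for $0<f<f_2$, and set $\chi=0$ for $f\ge f_2$. By (\ref{5Db}), $d\ln\chi/df=-\xi/(2cpf)$. Thus $\chi$ vanishes as a positive power of $f$ at the horizon, and at least as fast as $(f_2-f)^2$ at $f_2$, because $2cpf\le1/2$. It has finite norm and energy, and integration by parts produces no boundary terms:
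\begin{equation}
Q+\frac{\cN}{9}=-\int wE\chi^2\,dr,\qquad
E=\frac{\xi^2-r^2/9}{f}-\xi+\rho\,(\lambda-\xi)-2cp\,\frac{d\xi}{df}.
\end{equation}
It remains to show that $E>0$.

\paragraph{The interval $0<f<f_1$.} Here $p>1/2$, and (\ref{5Da}) gives
\begin{equation}
c\le\frac{2-p^2}{2+p^2}\le\frac13+f,\qquad
r^2\le\frac{2-p^2}{2p}\le\frac{1+5f}{2},\qquad
\eta\ge\frac{2p}{1+p^2}\ge\frac45 .
\end{equation}
The final bound on $c$ is equivalent to $(1-p)(3p^2-4p+2)\ge0$, and that on $r^2$ to $f(1-2f)\ge0$. The bound on $\eta$ implies $\eta/Y>1/4$, so $\rho\ge3-5(\frac13+f)^2$. Since $\lambda-\xi=\frac{35}{12}-6f\ge0$, we obtain
\begin{align}
E&\ge\frac{(6f-\frac14)^2-\frac1{18}(1+5f)}{f}-6f+\frac14\nonumber\\
&\qquad+\Big[3-5\big(\tfrac13+f\big)^2\Big]\big(\tfrac{35}{12}-6f\big)-12\big(\tfrac13+f\big)(1-f)\nonumber\\
&=\frac1{144f}+30f^3+\left(\frac{11}{108}-\frac{43}{18}f+\frac{209}{12}f^2\right).
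\end{align}
The quadratic in parentheses has discriminant $(1849-2299)/324<0$. Hence $E>0$.

\paragraph{The interval $f_1<f<f_2$.} Here $\xi\ge8/3$ and $d\xi/df=\xi^2$. From $r^2\le1/p\le\xi$ we get $r^2/9\le\xi^2/24$. From $\rho\le3$ we get $-\xi+\rho(\lambda-\xi)\ge8-4\xi\ge-\xi^2/2$. Together with $c\le1$, these bounds give
\begin{equation}
E\ge\xi^2\left(\frac{23}{24f}+2f-\frac52\right)\ge\xi^2\left(2\sqrt{\frac{23}{12}}-\frac52\right)>0 .
\end{equation}

It follows that $\Gamma_2>1/3$ in units with $2\sqrt\alpha=1$, which is (\ref{G2}).

\end{document}
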